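\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ut}{\widetilde u}
\newcommand{\uh}{\widehat u}
\newcommand{\uth}{\widehat{\widetilde u}}
\newcommand{\pz}{\mathsf p}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}
\title{A One-Sided Inverse Scattering Transform for Q3$_\delta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the initial-value problem for the lattice equation Q3$_\delta$ by inverse scattering for complex data that decay at only one end of a staircase in $\Z^N$. At that end it is enough that the potential be $o(i^{-2})$, and some potentials that are not absolutely summable are also allowed. At the other end it may grow arbitrarily. The scattering map is a bijection, the solution comes from a single linear integral equation, and we give a necessary and sufficient condition for a nonsingular solution to exist. The rate $o(i^{-2})$ cannot be replaced by $O(i^{-2})$.
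\end{abstract}
\maketitle

\section{Introduction}

In the parametrisation of \cite{nah}, the equation Q3$_\delta$ of the Adler--Bobenko--Suris list \cite{abs} is
\begin{equation}\label{eq:Q3}
\mathcal Q:=P(u\,\uh+\ut\,\uth)-Q(u\,\ut+\uh\,\uth)-(p^2-q^2)\Bigl(\ut\,\uh+u\,\uth+\frac{\delta^2}{4PQ}\Bigr)=0 .
\end{equation}
Here $P^2=(p^2-a^2)(p^2-b^2)$ and $Q^2=(q^2-a^2)(q^2-b^2)$. The tilde and the hat are unit shifts in two lattice directions, which carry the parameters $p$ and $q$. The equation can be imposed consistently on every elementary square of $\Z^N$, and staircases are natural carriers of initial data \cite{av}.

Butler \cite{B} attached to such data a potential $\upsilon_i$, $i\in\Z$. He gave an inverse scattering transform (IST) for real solutions on periodic staircases, assuming simple eigenvalues and
\begin{equation}\label{eq:moment}
\sum_{i\in\Z}(1+|i|)\,|\upsilon_i|<\infty .
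\end{equation}
In this paper the data are complex and the staircase need not be periodic. In place of \eqref{eq:moment} we ask only that the sums $x_i=\sum_{l\le i}\upsilon_l$ converge and satisfy
\begin{equation}\label{eq:decay}
|i|\sum_{l\le i}|x_l|^2\longrightarrow0\qquad(i\to-\infty).
\end{equation}
This holds whenever $x_i=o(1/|i|)$. It therefore follows from \eqref{eq:moment}, and also from $\upsilon_i=o(i^{-2})$. It holds as well for $\upsilon_i=\cos(i)/(|i|\log|i|)$, which is not absolutely summable.

\subsection{History}

The spectral problem that underlies \eqref{eq:Q3} was studied by Shabat \cite{shabat} and by Boiti, Pempinelli, Prinari and Spire \cite{bpps}. Butler and Joshi \cite{bj} used it to solve the lattice potential KdV equation under \eqref{eq:moment} and a positivity condition. For Q3$_\delta$, the paper \cite{b12} allows complex solutions and complex lattice parameters, but requires exponential decay at both ends and finitely many simple eigenvalues. To our knowledge \cite{B} and \cite{b12} remain the strongest inverse scattering results for this equation. Neither describes the range of the scattering map.

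Several ideas below come from earlier work. Our integral equation has the form used in direct linearisation \cite{nqc}. The four-term structure of $u$, and its link with the KdV spectral problem, are due to Atkinson, Hietarinta and Nijhoff \cite{ahn,nah,na}. Rybkin \cite{ryb} and Grudsky and Rybkin \cite{gr} showed, by means of Hankel operators, that decay at one end suffices for real solutions of the continuous KdV equation. Replacing a spectral measure by a linear functional in non-self-adjoint problems goes back to Marchenko \cite{mar}. For Jacobi matrices, conditions on tail sums appear in \cite{ryck,gky}, and the role of invertibility of the Marchenko operator is examined in \cite{vy}.

\subsection{Outline of Results}

The main results are stated in Section \ref{sec:setup}. Theorem \ref{th:bij} says that the scattering map is a bijection. Theorem \ref{th:ivp} expresses the solution through one linear equation,
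\[
\Lambda_n(\zeta)+\mu\Bigl(\frac{\rho_n(\sigma)\Lambda_n(\sigma)}{\sigma+\zeta}\Bigr)=1 ,
\]
where $\rho_n$ is the plane-wave factor and $\mu$ is a fixed linear functional acting in $\sigma$. It also decides when a nonsingular solution exists, and shows that \eqref{eq:decay} propagates to every staircase. Theorem \ref{th:time} treats forward evolution in the directions that the staircase does not use. This is the only result that needs a condition at $+\infty$, and there $\upsilon_i\to0$ is enough. Eigenvalues may be complex, multiple or infinite in number, provided that they avoid the lattice parameters.

We treat the inverse problem first (Section \ref{sec:inverse}), because the forward map is constructed by inverting it (Section \ref{sec:forward}). The solution is reconstructed in Section \ref{sec:rec} and evolved in Section \ref{sec:time}. Section \ref{sec:ex} recovers the equation of \cite{B} and shows that the decay rate is sharp. Two technical lemmas are proved in the Appendix.

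\section{Linear Problem for Q3$_\delta$}

Let $N\ge2$. The direction $e_r$ of $\Z^N$ carries a parameter $p_r>0$, and the $p_r$ are distinct. Let $\delta\in\mathbb C$, and let $a\ne b$ be complex numbers with positive real parts, different from every $p_r$. Fix square roots
\[
A_r^2=p_r^2-a^2,\qquad B_r^2=p_r^2-b^2,\qquad P_r=A_rB_r ,
\]
and put $H_r(x,y)=P_r(x^2+y^2)-(2p_r^2-a^2-b^2)xy+\delta^2/(4P_r)$.

A \emph{nonsingular solution} is a pair $(u,U)$ such that $u$ satisfies \eqref{eq:Q3} on every square, and $U$ vanishes nowhere and satisfies
\begin{equation}\label{eq:edge}
U(n)U(n+e_r)=H_r\bigl(u(n),u(n+e_r)\bigr).
\end{equation}
For all $r$ and $s$, equal or not, define $\Omega_{rs}$ by
\begin{equation}\label{eq:Om}
\Omega_{rs}(n)\,U(n+e_r)=P_s\,u(n+e_r+e_s)+(p_r^2-p_s^2)\,u(n+e_r)-P_r\,u(n).
\end{equation}
The linear problem is that of \cite{B}, in a gauge without square roots:
\begin{equation}\label{eq:lin}
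(p_s+\zeta)\Lambda_{n+e_r+e_s}-\Omega_{rs}(n)\Lambda_{n+e_r}+(p_r-\zeta)\Lambda_n=0 .
\end{equation}
If $\Lambda$ and $\Lambda'$ solve it at $\zeta=z$ and $\zeta=-z$ respectively, then the Wronskian
\begin{equation}\label{eq:W}
(p_r+z)\Lambda_{n+e_r}\Lambda'_n-(p_r-z)\Lambda_n\Lambda'_{n+e_r}
\end{equation}
takes the same value on consecutive edges.

On a square with $p=p_r$, $q=p_s$ and $d=p^2-q^2$, put $X=P\ut-Q\uh-du$. Expanding, and using $Q^2=P^2-d(2p^2-a^2-b^2)+d^2$, gives the identity
\begin{equation}\label{eq:factor}
\bigl(Q\uth+d\,\ut-Pu\bigr)X=d\,H_r(u,\ut)+Q\,\mathcal Q .
\end{equation}

\begin{lemma}\label{lem:ric}
For a nonsingular solution and $r\ne s$ we have $\Omega_{rs}=\Omega_{sr}\ne0$, and for every direction $t$
\begin{align}
\Omega_{tr}(n-e_t)-\Omega_{ts}(n-e_t)&=\frac{p_r^2-p_s^2}{\Omega_{rs}(n)},\label{eq:R1}\\
\Omega_{rt}(n-e_r)-\Omega_{st}(n-e_s)&=\frac{p_r^2-p_s^2}{\Omega_{rs}(n-e_r-e_s)}.\label{eq:R2}
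\end{align}
\end{lemma}

\begin{proof}
The polynomial $\mathcal Q$ changes sign under $(p,\ut)\leftrightarrow(q,\uh)$. It is invariant under the simultaneous exchange $u\leftrightarrow\uth$, $\ut\leftrightarrow\uh$. Identity \eqref{eq:factor} and its images under these two symmetries give
\[
\Omega_{rs}X=d\,U=\Omega_{sr}X,\qquad \Omega_{sr}X'=d\,\widehat{\widetilde U},\qquad\text{where } X'=d\,\uth-P\uh+Q\ut .
\]
By \eqref{eq:Om}, the left side of \eqref{eq:R1} is $X/U$ for the square with lowest vertex $n$. The left side of \eqref{eq:R2} is $X'/\widehat{\widetilde U}$ for the square with highest vertex $n$.
\end{proof}

\section{Setting up the Discrete IST}\label{sec:setup}

\subsection{Staircases and Initial Data}

A \emph{staircase} is a sequence of points with $n(i+1)=n(i)+e_{r(i)}$. Along a staircase, a subscript $i$ abbreviates $n(i)$. We write
\[
\pz_i=p_{r(i)},\qquad\Omega_i=\Omega_{r(i-1)r(i)}(n(i-1)),\qquad\upsilon_i=\Omega_i-\pz_{i-1}-\pz_i ,
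\]
and call $\upsilon$ the \emph{potential}. The linear problem becomes
\begin{equation}\label{eq:stair}
(\pz_i+\zeta)\Lambda_{i+1}-\Omega_i\Lambda_i+(\pz_{i-1}-\zeta)\Lambda_{i-1}=0 .
\end{equation}

Fix a staircase $\Gamma$ with $n(0)=0$. We assume that each direction which it uses occurs infinitely often at both ends. Let $\cI$ be the set of these directions, let $\cJ$ be the set of the others, and put
\[
D=\{n\in\Z^N:\ n_s\le0\text{ for all }s\in\cJ\}.
\]
Thus $D=\Z^N$ when $\Gamma$ uses every direction.

\begin{definition}
An \emph{initial datum} is a pair $(u,U)$ on $\Gamma$ that satisfies \eqref{eq:edge}, with $U$ nowhere zero. It is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] the sums $x_i=\sum_{l\le i}\upsilon_l$ converge and satisfy \eqref{eq:decay};
\item[(A2)] whenever $j<i$ and $r(j)=r(i)$, the solution of \eqref{eq:stair} at $\zeta=\pz_i$ with $\Lambda_{j+1}=1$ has $\Lambda_{i+1}\ne0$.
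\end{enumerate}
\end{definition}

In (A2) the value $\Lambda_j$ is irrelevant, since its coefficient vanishes. On a straight line (A2) says that $u_{i+1}\neq u_{i-1}$. In the setting of \cite{B}, its failure makes some $p_r$ an eigenvalue, and the integral equation of that paper is then undefined.

\subsection{Boundary Conditions}

Let $\Z^{\cJ}$ be the set of lattice vectors supported on $\cJ$. We say that a nonsingular solution satisfies $(\mathrm B_\pm)$ if
\[
\Omega_{r(i)s}(n(i)+m)-\pz_i-p_s\longrightarrow0\qquad(i\to\pm\infty)
\]
for all $s\in\cJ$ and $m\in\Z^\cJ$ for which the left side is defined. These conditions are void if $\cJ$ is empty.

\subsection{Scattering Data}

Let $H$ be the Hardy space of the half-plane $\re\sigma>0$, with $\|f\|^2=\frac1{2\pi}\int|f(\ii t)|^2dt$. Put
\[
k_\zeta(\sigma)=\frac1{\sigma+\zeta},\qquad\theta_z(\sigma)=\frac{z-\sigma}{z+\sigma},\qquad\rho_n=\prod_r\theta_{p_r}^{-n_r}.
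\]
For a subset $Z$ of the half-plane let
\[
\cM(Z)=H\oplus\operatorname{span}\{(\sigma-z)^{-j}:z\in Z,\ j\ge1\}.
\]
A \emph{functional over $Z$} is a linear map $\mu:\cM(Z)\to\mathbb C$ that is bounded on $H$. Its \emph{domain} is the set of $n$ with $\rho_nH\subset\cM(Z)$. For such $n$, let $\varepsilon(n)$ be the norm of $g\mapsto\mu(\rho_ng)$ on $H$. This norm is finite, since only finitely many pole terms are involved.

\begin{definition}
A \emph{scattering functional} is a functional over $\{p_r:r\in\cI\}$ such that $|i|\,\varepsilon_i^2\to0$ along $\Gamma$ as $i\to-\infty$. Its domain is $D$.
\end{definition}

We always adjoin $a$ and $b$ to $Z$, by setting $\mu=0$ on the pole terms at these two points. The integral equation is
\begin{equation}\label{eq:int}
\Lambda_n(\zeta)+\mu(\rho_n\Lambda_nk_\zeta)=1\quad(\re\zeta>0),\qquad\Lambda_n\in1+H .
\end{equation}
We shall see that $(K_nh)(\zeta)=\mu(\rho_nhk_\zeta)$ defines a compact operator on $H$. Call $n$ \emph{regular} if $I+K_n$ is invertible, that is, if \eqref{eq:int} has exactly one solution. For $z\in Z$ we then define $\Lambda_n(-z)=1-\mu(\rho_n\Lambda_nk_{-z})$.

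The remaining data are four constants $\cC_{\alpha\beta}$, indexed by $\alpha=\pm a$ and $\beta=\pm b$, with
\begin{equation}\label{eq:con}
(a+b)^2\,\cC_{a,b}\,\cC_{-a,-b}-(a-b)^2\,\cC_{a,-b}\,\cC_{-a,b}=-\frac{\delta^2}{16ab}.
\end{equation}
With $\mathcal F_n(\alpha,\beta)=\prod_r\bigl((p_r+\alpha)(p_r+\beta)/P_r\bigr)^{n_r}$, the reconstruction formulae are
\begin{equation}\label{eq:sol}
\begin{aligned}
u(n)&=\sum_{\alpha,\beta}\cC_{\alpha\beta}\,\mathcal F_n(\alpha,\beta)\,
\frac{(p_r+\alpha)\Lambda_{n+e_r}(\alpha)\Lambda_n(\beta)-(p_r+\beta)\Lambda_n(\alpha)\Lambda_{n+e_r}(\beta)}{\alpha-\beta},\\
U(n)&=\sum_{\alpha,\beta}(\alpha+\beta)\,\cC_{\alpha\beta}\,\mathcal F_n(\alpha,\beta)\,\Lambda_n(\alpha)\Lambda_n(\beta).
\end{aligned}
\end{equation}
Here $r$ is any direction for which $n+e_r$ is regular. The choice turns out not to matter.

\subsection{Main Theorems}

\begin{theorem}\label{th:bij}
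The formulae \eqref{eq:sol} give a bijection between the admissible initial data and the pairs $(\mu,\cC)$ such that $\mu$ is a scattering functional, every point of $\Gamma$ is regular, $\cC$ satisfies \eqref{eq:con}, and $U\ne0$ on $\Gamma$.
\end{theorem}

\begin{theorem}\label{th:ivp}
Let an admissible initial datum correspond to $(\mu,\cC)$.
\begin{enumerate}
\item[(i)] If every point of $D$ is regular, then \eqref{eq:sol} solves Q3$_\delta$ on $D$ with these initial values.
\item[(ii)] A nonsingular solution on $D$ that has these initial values and satisfies $(\mathrm B_-)$ exists if and only if every point of $D$ is regular and the function $U$ in \eqref{eq:sol} has no zero on $D$. It is then unique and is given by \eqref{eq:sol}. Its potential along every staircase in $D$ satisfies {\rm(A1)}.
\end{enumerate}
\end{theorem}

Call $z$, with $\re z>0$, an \emph{eigenvalue} if $\Lambda_i(z)$ decays exponentially along $\Gamma$ as $i\to+\infty$.

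\begin{theorem}\label{th:time}
Suppose in addition that $\upsilon_i\to0$ as $i\to+\infty$ and that no $p_s$, $s\in\cJ$, is an eigenvalue. Extend $\mu$ by \eqref{eq:ext} below, so that its domain is $\Z^N$. A nonsingular solution on $\Z^N$ that has the given initial values and satisfies $(\mathrm B_-)$ and $(\mathrm B_+)$ exists if and only if every point is regular and the function $U$ in \eqref{eq:sol} has no zero. It is then unique and is given by \eqref{eq:sol}.
\end{theorem}

Regularity is generic. If $\mu$ is replaced by $t\mu$, then by compactness every point is regular for all but countably many $t\in\mathbb C$.

\section{Inverse Problem}\label{sec:inverse}

\subsection{The Integral Operator}

The form $\langle f,g\rangle=\frac1{2\pi\ii}\int_{-\ii\infty}^{\ii\infty}f(\sigma)g(-\sigma)\,d\sigma$ is symmetric and identifies $H$ isometrically with its dual. It satisfies $\langle f,k_\zeta\rangle=f(\zeta)$. Hence the function $R_n(\zeta)=\mu(\rho_nk_\zeta)$ lies in $H$, with $\mu(\rho_ng)=\langle R_n,g\rangle$ and $\|R_n\|=\varepsilon(n)$. Equation \eqref{eq:int} reads
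\[
(I+K_n)(\Lambda_n-1)=-R_n .
\]

For $p>0$ we have the orthogonal decomposition $H=\theta_pH\oplus\mathbb Ck_p$. So along any staircase the functions
\[
E_i=\frac{\rho_i+\rho_{i+1}}{\sqrt{2\pz_i}}=\sqrt{2\pz_i}\,\rho_{i+1}k_{\pz_i}
\]
are orthonormal on the imaginary axis; they form a Takenaka--Malmquist system. The $E_l$ with $l<i$ are a basis of $\rho_iH$, because an element of $\bigcap_l\rho_lH$ vanishes to infinite order at some $p_r$. Therefore
\begin{equation}\label{eq:c}
\varepsilon_i^2=\sum_{l<i}\frac{|c_l|^2}{2\pz_l},\qquad\text{where } c_l=-\mu(\rho_l+\rho_{l+1}).
\end{equation}
On $\Gamma$, this identifies scattering functionals with the sequences $(c_i)_{i\in\Z}$ that satisfy \eqref{eq:decay} in place of $x$. There is no restriction on $c_i$ as $i\to+\infty$.

\begin{lemma}\label{lem:est}
Let $\mu$ be any functional, and consider staircases in its domain.
\begin{enumerate}
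\item[(a)] $\|K_i\|\le C\sup_{L\ge1}L^{1/2}\varepsilon_{i+1-L}$, where $C$ depends only on the $p_r$.
\item[(b)] If $|i|\,\varepsilon_i^2\to0$ as $i\to-\infty$ along one staircase, then the same holds along every staircase.
\end{enumerate}
\end{lemma}

The proof is in the Appendix. From now on $\mu$ is a scattering functional, or an extension of one to a larger set $Z$.

\begin{corollary}\label{cor:lim}
Each $K_n$ is compact. Along any staircase the points $n(i)$ are regular for $i\ll0$, and $\Lambda_i(\zeta)\to1$ as $i\to-\infty$ if $\re\zeta>0$ or $-\zeta\in Z$.
\end{corollary}

\begin{proof}
Take a staircase that ends at $n(0)=n$. By Lemma \ref{lem:est}, $K_n$ is bounded and $\|K_i\|\to0$. Now $K_i=K_n\Theta_i$, where $\Theta_i=\rho_i/\rho_n$ is a finite Blaschke product. Multiplication by $\Theta_i$ is an isometry whose range has finite codimension. So $K_n$ is a norm limit of operators of finite rank.

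For $i\ll0$ we have $\|K_i\|\le\frac12$, and so $\|\Lambda_i-1\|\le2\varepsilon_i\to0$. This gives the limit for $\re\zeta>0$. For $z\in Z$, the functional $g\mapsto\mu(\rho_n(1+\sigma)k_{-z}\,g)$ is bounded on $H$. Its value at $g=\Theta_i\Lambda_ik_1$ is $1-\Lambda_i(-z)$, and these functions $g$ tend weakly to zero.
\end{proof}

\subsection{Shifts}

The shifts of $\Lambda_n$ lead out of $1+H$, so we need uniqueness in the larger space $\mathcal H=(1+\sigma)H$. This space contains $H$ and the constants. For $f\in\mathcal H$ put
\[
(T_nf)(\zeta)=f(\zeta)+\mu(\rho_nfk_\zeta),\qquad \mathcal N_n=\{f\in\mathcal H:\ T_nf\text{ is constant}\}.
\]

\begin{lemma}\label{lem:ker}
\begin{enumerate}
\item[(a)] For $z>0$, the map $h\mapsto(z-\sigma)h$ is a bijection from $\ker(I+K_n\theta_z)$ onto $\{f\in\mathcal N_n:f(z)=0\}$.
\item[(b)] If $n$ is regular, then $\mathcal N_n=\mathbb C\Lambda_n$.
\item[(c)] Let $n$ be regular. Then $n-e_r$ is regular if and only if $\Lambda_n(p_r)\ne0$. If $p_r\in Z$, then $n+e_r$ is regular if and only if $\Lambda_n(-p_r)\ne0$.
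\end{enumerate}
\end{lemma}

\begin{proof}
(a) The elements of $\mathcal H$ that vanish at $z$ are the functions $(z-\sigma)h$ with $h\in H$. Since $(z+\sigma)k_\zeta=(z-\zeta)k_\zeta+1$,
\[
T_n[(z-\sigma)h]=(z-\zeta)(I+K_n\theta_z)h+\mu(\rho_n\theta_zh).
\]
The first term on the right vanishes at $\zeta=z$, so it is constant only if it is zero.

(b) As $z\to+\infty$, the isometries $\theta_z$ tend strongly to $I$, and hence so do their adjoints. Since $K_n$ is compact, $K_n\theta_z\to K_n$ in norm. So for large $z$ part (a) shows that no nonzero element of $\mathcal N_n$ vanishes at $z$. Thus $\dim\mathcal N_n\le1$.

(c) The first claim follows from (a), (b) and $K_{n-e_r}=K_n\theta_{p_r}$. For the second, put $m=n+e_r$ and $p=p_r$. For $h\in H$,
\[
T_n[(p+\sigma)h]=(p+\zeta)(I+K_m)h-\mu(\rho_mh).
\]
By (b), $\ker(I+K_m)$ therefore consists of multiples of $h=\Lambda_nk_p$. For this $h$ the identity gives $(p+\zeta)(I+K_m)h=1+\mu(\rho_m\Lambda_nk_p)=\Lambda_n(-p)$.
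\end{proof}

\begin{proposition}\label{prop:lin}
Suppose that $n$, $m=n+e_r$ and $n'=m+e_s$ are regular. Then the linear problem \eqref{eq:lin} holds for $\re\zeta>0$ and for $-\zeta\in Z$, with the coefficient
\begin{equation}\label{eq:Ommu}
\Omega_{rs}(n)=p_r+p_s+\mu(\rho_n\Lambda_n-\rho_{n'}\Lambda_{n'}).
\end{equation}
\end{proposition}

\begin{proof}
For any $\Lambda_n,\Lambda_{n'}\in1+H$, the function $f=(p_s+\sigma)\Lambda_{n'}+(p_r-\sigma)\Lambda_n$ lies in $\mathcal H$. We have $\rho_m(p_s+\sigma)=\rho_{n'}(p_s-\sigma)$ and $\rho_m(p_r-\sigma)=\rho_n(p_r+\sigma)$. Hence
\begin{equation}\label{eq:key}
\mu(\rho_mfk_\zeta)=(p_s+\zeta)\mu(\rho_{n'}\Lambda_{n'}k_\zeta)+(p_r-\zeta)\mu(\rho_n\Lambda_nk_\zeta)+\mu(\rho_n\Lambda_n-\rho_{n'}\Lambda_{n'}).
\end{equation}
The last term is defined because $\rho_n-\rho_{n'}$ vanishes at infinity. If $\Lambda_n$ and $\Lambda_{n'}$ solve \eqref{eq:int}, then \eqref{eq:key} says that $T_mf$ is the constant \eqref{eq:Ommu}. By Lemma \ref{lem:ker}(b), $f=\Omega_{rs}(n)\Lambda_m$. This is \eqref{eq:lin} for $\re\zeta>0$. Substituting this $f$ into \eqref{eq:key} with $-\zeta\in Z$ gives the remaining cases.
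\end{proof}

Thus $\mu$ defines a potential along any staircase of regular points. It is $\upsilon_i=x_i-x_{i-1}$, where
\begin{equation}\label{eq:x}
x_i=-\mu(\rho_i\Lambda_i+\rho_{i+1}\Lambda_{i+1})=c_i+q_i+q_{i+1},\qquad q_i=\langle R_i,(I+K_i)^{-1}R_i\rangle .
\end{equation}
Since $x_i\to0$ as $i\to-\infty$, the $x_i$ are the tail sums of $\upsilon$.

\begin{remark}\label{rem:jost}
For $\re\zeta>0$, the sequence $\Lambda_i(\zeta)$ is the Jost solution, that is, the only solution of \eqref{eq:stair} that tends to $1$ at $-\infty$. Indeed, for two such solutions the quantity $w_i=(\pz_i+\zeta)(\Lambda_{i+1}\Lambda_i'-\Lambda_i\Lambda'_{i+1})$ is bounded at $-\infty$ and satisfies $w_i=\theta_{\pz_{i-1}}(\zeta)w_{i-1}$. So it vanishes.
\end{remark}

\section{Forward Scattering}\label{sec:forward}

For $j<0$ put
\[
\|c\|_j^2=\sup_{i\le j}\,(1+j-i)\sum_{l\le i}|c_l|^2 .
\]
A sequence satisfies \eqref{eq:decay} if and only if $\|c\|_j\to0$ as $j\to-\infty$. Write \eqref{eq:x} as $x=c+\Phi(c)$. The term $\Phi(c)_i=q_i+q_{i+1}$ depends only on the $c_l$ with $l\le i$.

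\begin{lemma}\label{lem:contr}
There is $t_0>0$, depending only on the $p_r$, such that the following holds on any staircase. If $\|c\|_j\le t_0$ and $\|c'\|_j\le t_0$, then the points $n(i)$ with $i\le j+1$ are regular, and
\[
\|\Phi(c)-\Phi(c')\|_j\le\tfrac12\|c-c'\|_j .
\]
\end{lemma}

\begin{proof}
Both $R_i$ and $K_i$ are linear in $c$. For $i\le j+1$, equation \eqref{eq:c} and Lemma \ref{lem:est}(a) give
\[
\|R_i\|\le C\|c\|_j\,(2+j-i)^{-1/2},\qquad\|K_i\|\le C\|c\|_j .
\]
If $Ct_0\le\frac12$, these points are regular, and the resolvent identity gives
\[
|\Phi(c)_i-\Phi(c')_i|\le\frac{C't_0\|c-c'\|_j}{1+j-i}\qquad(i\le j).
\]
The sequence $(1+j-i)^{-1}$ has norm at most $\sqrt2$. Now take $t_0$ small.
\end{proof}

Since $\Phi(0)=0$, it follows that
\begin{equation}\label{eq:equiv}
\tfrac12\|c\|_j\le\|x\|_j\le\tfrac32\|c\|_j\qquad\text{if }\|c\|_j\le t_0 .
\end{equation}

\begin{proposition}\label{prop:fwd}
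Formula \eqref{eq:x} gives a bijection from the scattering functionals for which all points of $\Gamma$ are regular onto the potentials that satisfy {\rm(A1)} and {\rm(A2)}.
\end{proposition}

\begin{proof}
The potential of such a functional satisfies (A1) by \eqref{eq:equiv}. Lemma \ref{lem:ker}(c) gives $\Lambda_{i+1}(\pz_i)\ne0$ for every $i$, and this implies (A2). Conversely, let a potential satisfying (A1) and (A2) be given.

\emph{Step 1: the left tail.} Choose $j$ with $\|x\|_j\le t_0/2$. By Lemma \ref{lem:contr}, the equation $c=x-\Phi(c)$ has exactly one solution $(c_i)_{i\le j}$ with $\|c\|_j\le t_0$. For $j'<j$, \eqref{eq:equiv} gives $\|c\|_{j'}\le2\|x\|_{j'}$, so $c$ satisfies \eqref{eq:decay}. Any two scattering functionals with the given potential lie in the ball of radius $t_0$ for some $j$. They therefore have the same $c_i$ for $i\ll0$.

\emph{Step 2: one more step.} Suppose that the $c_l$ with $l<i$ have been chosen, that the points $n(l)$ with $l\le i$ are regular, and that the potential is correct for $l<i$. Define $\Lambda_{i+1}$ by \eqref{eq:stair}, using the given $\Omega_i$. Then $\Lambda_{i+1}\in1+H$. By Corollary \ref{cor:lim} there is $l\ll0$ with $r(l)=r(i)$ and $\Lambda_{l+1}(\pz_i)\ne0$. So (A2) gives $\Lambda_{i+1}(\pz_i)\ne0$.

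For any value of $c_i$, apply \eqref{eq:key} with $m=n(i)$, so that $f=\Omega_i\Lambda_i$. It gives
\[
\Omega_i=(\pz_i+\zeta)\,T_{i+1}\Lambda_{i+1}+(\pz_{i-1}-\zeta)+\text{const}.
\]
Hence $T_{i+1}\Lambda_{i+1}=1+\kappa k_{\pz_i}$ for some constant $\kappa$. Adding $t$ to $c_i$ adds $-t\,g(\pz_i)$ to $\mu(\rho_{i+1}g)$ for $g\in H$. It therefore adds $-t\Lambda_{i+1}(\pz_i)$ to $\kappa$. So exactly one value of $c_i$ makes $\Lambda_{i+1}$ a solution of \eqref{eq:int}. By Proposition \ref{prop:lin}, any functional with the required properties must have this value.

It remains to show that $n(i+1)$ is then regular. A nonzero $h\in\ker(I+K_{i+1})$ would be an element of $\mathcal N_{i+1}$ independent of $\Lambda_{i+1}$. Some nonzero element of $\mathcal N_{i+1}$ would then vanish at $\pz_i$. By Lemma \ref{lem:ker}(a), this contradicts the regularity of $n(i)$. So $n(i+1)$ is regular, the potential is correct at $i$ by Proposition \ref{prop:lin}, and the induction continues.
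\end{proof}

\section{Reconstruction of the Solution}\label{sec:rec}

\begin{proposition}\label{prop:rec}
Let $S$ be a union of staircases of regular points, and let $\cC$ satisfy \eqref{eq:con}. Then \eqref{eq:sol} defines $(u,U)$ on $S$, independently of the choice of $r$ with $n+e_r\in S$. This pair satisfies \eqref{eq:edge} and \eqref{eq:Om} in $S$, with the coefficients \eqref{eq:Ommu}. It satisfies \eqref{eq:Q3} on every square in $S$.
\end{proposition}

\begin{proof}
Put
\[
\varphi_n(\alpha)=\Lambda_n(\alpha)\prod_r\Bigl(\frac{p_r+\alpha}{A_r}\Bigr)^{n_r},\qquad
\chi_n(\beta)=\Lambda_n(\beta)\prod_r\Bigl(\frac{p_r+\beta}{B_r}\Bigr)^{n_r},
\]
and $G(n,n')=\sum_{\alpha,\beta}(\alpha+\beta)\,\cC_{\alpha\beta}\,\varphi_n(\alpha)\chi_{n'}(\beta)$. Then \eqref{eq:sol} reads
\[
U(n)=G(n,n),\qquad(a^2-b^2)\,u(n)=A_rG(n+e_r,n)-B_rG(n,n+e_r).
\]
On a path $m-e_r,\,m,\,m+e_s$ in $S$, with $\Omega=\Omega_{rs}(m-e_r)$, Proposition \ref{prop:lin} gives
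\begin{equation}\label{eq:G}
\begin{aligned}
A_sG(m+e_s,\cdot)+A_rG(m-e_r,\cdot)&=\Omega\,G(m,\cdot),\\
B_sG(\cdot,m+e_s)+B_rG(\cdot,m-e_r)&=\Omega\,G(\cdot,m).
\end{aligned}
\end{equation}
Evaluate both lines at $m$ and subtract. This gives
\[
A_sG(m+e_s,m)-B_sG(m,m+e_s)=B_rG(m,m-e_r)-A_rG(m-e_r,m).
\]
The right side does not depend on $s$, so $u(m)$ is well defined. We also have a formula for $u$ at each end of an edge from $n$ to $\widetilde n=n+e_r$. Since $B_r^2-A_r^2=a^2-b^2$, these two formulae are equivalent to
\begin{equation}\label{eq:mat}
\mathbf G:=\begin{pmatrix}G(n,n)&G(n,\widetilde n)\\G(\widetilde n,n)&G(\widetilde n,\widetilde n)\end{pmatrix}
=\begin{pmatrix}U&A_r\ut-B_ru\\B_r\ut-A_ru&\widetilde U\end{pmatrix}.
\end{equation}
Substituting \eqref{eq:mat} into the first line of \eqref{eq:G}, evaluated at $m$, gives \eqref{eq:Om}.

Every edge in $S$ is the last edge of a half-infinite staircase in $S$. By Corollary \ref{cor:lim}, the Wronskian \eqref{eq:W} of $\Lambda(z)$ and $\Lambda(-z)$ therefore equals $2z$, for each $z\in Z$. So the matrices formed by $\varphi(\pm a)$ and by $\chi(\pm b)$ on the edge have determinants $-2a/A_r$ and $-2b/B_r$. Taking determinants in \eqref{eq:mat} gives
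\begin{equation}\label{eq:det}
\frac{4ab}{P_r}\det\bigl[(\alpha+\beta)\cC_{\alpha\beta}\bigr]=U\widetilde U-H_r(u,\ut)+\frac{\delta^2}{4P_r}.
\end{equation}
Hence \eqref{eq:edge} is equivalent to \eqref{eq:con}.

On a square, \eqref{eq:Ommu} shows that $\Omega_{rs}=\Omega_{sr}=:\Omega$. Eliminating the highest vertex between the two paths around the square gives
\[
\Omega\,\bigl(A_rG(n+e_r,n)-A_sG(n+e_s,n)\bigr)=d\,G(n,n).
\]
By \eqref{eq:mat}, this says that $\Omega X=d\,U$. Multiply by $\widetilde U$ and use \eqref{eq:Om} and \eqref{eq:edge}. The result is $(Q\uth+d\,\ut-Pu)X=d\,H_r(u,\ut)$. So $\mathcal Q=0$ by \eqref{eq:factor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bij}]
By Propositions \ref{prop:rec} and \ref{prop:fwd}, each pair $(\mu,\cC)$ gives an admissible datum, whose potential is that of $\mu$.

Conversely, an admissible datum determines $\mu$ uniquely, by Proposition \ref{prop:fwd}. Let $\mathbf G_i^\circ$ be the right side of \eqref{eq:mat}, formed from the datum on the $i$th edge of $\Gamma$. The Wronskians are nonzero, so exactly one $\cC$ gives $\mathbf G_0=\mathbf G^\circ_0$. It satisfies \eqref{eq:con} by \eqref{eq:det}. By \eqref{eq:G},
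\[
\mathbf G_i=L_i^A\,\mathbf G_{i-1}(L_i^B)^{\mathsf T},\qquad
L_i^A=\begin{pmatrix}0&1\\-A_{r(i-1)}/A_{r(i)}&\Omega_i/A_{r(i)}\end{pmatrix},
\]
where $L_i^B$ is defined in the same way with $B$ in place of $A$.

The matrices $\mathbf G_i^\circ$ obey the same invertible recursion. The $(1,1)$ entries of the two sides are both $U_i$, and the off-diagonal entries agree by \eqref{eq:Om}. Both sides have determinant $\delta^2/(4P_{r(i)})$, so the $(2,2)$ entries agree because $U_i\ne0$. Hence $\mathbf G_i=\mathbf G_i^\circ$ for all $i$, and \eqref{eq:sol} reproduces the datum.
\end{proof}

\begin{lemma}\label{lem:back}
Let $(u,U)$ be a nonsingular solution that satisfies $(\mathrm B_-)$. Suppose that $\Gamma'=\Gamma+m$ consists of regular points and that $(u,U)$ is given on $\Gamma'$ by \eqref{eq:sol}. Let either $s\in\cI$, or $s\in\cJ$ and $m\in\Z^\cJ$. Then $\Gamma'-e_s$ has the same two properties. Moreover, along $\Gamma'$,
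\begin{equation}\label{eq:g}
(\pz_i+p_s)\Lambda_{i+1}(p_s)=g_i\Lambda_i(p_s),\qquad\text{where } g_i=\Omega_{s\,r(i)}(n(i)+m-e_s).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:R2}, along $\Gamma'$ we have
\[
g_i=\Omega_i-\frac{\pz_{i-1}^2-p_s^2}{g_{i-1}},
\]
where the last term is omitted if $r(i-1)=s$. For $i\ll0$, the numbers $\bar g_i=(\pz_i+p_s)\Lambda_{i+1}(p_s)/\Lambda_i(p_s)$ satisfy the same recursion, by \eqref{eq:stair}. Also $\bar g_i-\pz_i-p_s\to0$ as $i\to-\infty$.

If $s\in\cI$, then $g$ and $\bar g$ agree after each step in direction $s$, and so they agree for all $i\ll0$. If $s\in\cJ$, then $(\mathrm B_-)$ gives $|g_i-\bar g_i|\le\vartheta|g_{i-1}-\bar g_{i-1}|$ for $i\ll0$, with some $\vartheta<1$. The difference is bounded at $-\infty$, so again it vanishes for $i\ll0$.

Now suppose that $\Lambda_{i-1}(p_s)\ne0$ and that \eqref{eq:g} holds at $i-1$. If $r(i-1)\ne s$, then $g_{i-1}\ne0$ by Lemma \ref{lem:ric}, so $\Lambda_i(p_s)\ne0$. If $r(i-1)=s$, then $\Lambda_i(p_s)\neq0$ by Lemma \ref{lem:ker}(c). In both cases \eqref{eq:stair} gives \eqref{eq:g} at $i$. By induction and Lemma \ref{lem:ker}(c), all points of $\Gamma'-e_s$ are regular.

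Proposition \ref{prop:lin} at $\zeta=p_s$ now shows that the coefficient \eqref{eq:Ommu} at $n(i)+m-e_s$, for the directions $s$ and $r(i)$, equals $g_i$. Equation \eqref{eq:Om} determines $u$ on $\Gamma'-e_s$ from $g$ and the values on $\Gamma'$. Then \eqref{eq:edge} determines $U$. By Proposition \ref{prop:rec}, these values are those of \eqref{eq:sol}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ivp}]
Part (i) is Proposition \ref{prop:rec} with $S=D$. If also $U\ne0$, this solution is nonsingular. By Lemma \ref{lem:est}(b) and \eqref{eq:equiv}, its potential along every staircase satisfies (A1). The quantity in $(\mathrm B_-)$ is a difference of two expressions \eqref{eq:x}, which tend to zero by Lemma \ref{lem:est}. So $(\mathrm B_-)$ holds.

Conversely, every point of $D$ lies on a staircase obtained from $\Gamma$ by backward steps, first in directions of $\cJ$ and then in directions of $\cI$. Lemma \ref{lem:back} therefore gives both necessity and uniqueness.
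\end{proof}

\section{``Time'' Evolution in the Non-Staircase Directions}\label{sec:time}

To reach points with $n_s>0$, $s\in\cJ$, we must extend $\mu$ to the pole terms at $p_s$. Any extension for which all points are regular gives a solution, by Proposition \ref{prop:rec}. For example, extend $\mu=0$ by $\mu((\sigma-p_s)^{-1})=t$. The datum does not depend on $t$, while $\Lambda_i(-p_s)=1-t\rho_i(p_s)$ does. So a boundary condition at $-\infty$ alone does not determine the forward evolution.

Let $\Delta$ be a union of small disjoint closed discs centred at the $p_s$, $s\in\cJ$. We take them inside the open half-plane, and away from $a$, $b$ and the $p_r$ with $r\in\cI$. The next lemma is a form of the Poincar\'e--Perron theorem and is proved in the Appendix.

\begin{lemma}\label{lem:PP}
Let $\upsilon_i\to0$ as $i\to+\infty$. For large $i$, equation \eqref{eq:stair} has solutions $Y_i(z)$ at $\zeta=z$ and $\Upsilon_i(z)$ at $\zeta=-z$. They are analytic near $\Delta$, and $Y_{i+1}/Y_i\to1$ and $\Upsilon_{i+1}/\Upsilon_i\to1$ uniformly there.
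\end{lemma}

Multiplication by $\varrho_i=\rho_{n(i)}(z)$ maps solutions at $z$ to solutions at $-z$, and $\varrho_i$ grows exponentially. So $Y,\ \Upsilon/\varrho$ is a basis of solutions at $z$, and $\varrho Y,\ \Upsilon$ is a basis at $-z$.

For any extension of $\mu$ to a point $z\in\Delta$, we have along $\Gamma$
\[
\Lambda_i(-z)=\Lambda^0_i(z)-\mu(k_{-z})\,\varrho_i\Lambda_i(z),\qquad
\Lambda^0_i(z)=1-\mu\bigl((\rho_i\Lambda_i-\varrho_i\Lambda_i(z))k_{-z}\bigr).
\]
Here $\Lambda^0$ does not depend on the extension. It is analytic in $z$, and it solves \eqref{eq:stair} at $-z$. Since no $p_s$ is an eigenvalue, we may shrink $\Delta$ so that $\varrho\Lambda(z)$ is not proportional to $\Upsilon(z)$ near $\Delta$. There is then exactly one number $M(z)$ for which $\Lambda^0(z)-M(z)\varrho\Lambda(z)$ is proportional to $\Upsilon(z)$. It is a quotient of Wronskians, and so is analytic. We define the extension by
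\begin{equation}\label{eq:ext}
\mu\bigl((\sigma-z)^{-j-1}\bigr)=\frac{M^{(j)}(z)}{j!}\qquad(z\in\Delta,\ j\ge0).
\end{equation}

With this choice, $\Lambda_n(-z)$ is analytic on $\Delta$ for every regular $n$. Indeed, $\mu$ maps the principal part of $\rho_n\Lambda_nk_{-z}$ in $\Delta$ to
\[
\frac1{2\pi\ii}\oint\frac{\rho_n(w)\Lambda_n(w)M(w)}{w-z}\,dw ,
\]
taken over slightly larger circles. The remainder depends analytically on $z$ in a fixed space $\rho_{n'}H$ with $n'\in D$.

\begin{proof}[Proof of Theorem \ref{th:time}]
Call a translate $\Gamma'=\Gamma+m$, $m\in\Z^\cJ$, \emph{good} if its points are regular, its potential tends to zero at $+\infty$, and $\max_{z\in\Delta}|\Lambda_i(-z)|\le e^{o(i)}$ along it as $i\to+\infty$. By construction $\Gamma$ is good.

Apply Lemma \ref{lem:PP} on a good translate. The Wronskian of $\Lambda(z)$ and $\Lambda(-z)$ is $2z\neq0$. So $\Lambda(-z)$ is a nonzero multiple of $\Upsilon$, and $\Lambda(z)$ has a nonzero $Y$-component. Hence
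\begin{equation}\label{eq:ratio}
\Lambda_{i+1}(\pm z)/\Lambda_i(\pm z)\to1\qquad(i\to+\infty,\ z\in\Delta).
\end{equation}

We treat the two implications together. In case (1), all points are regular, $U\ne0$, and $(u,U)$ is the nonsingular solution \eqref{eq:sol}. It satisfies $(\mathrm B_-)$, as in the proof of Theorem \ref{th:ivp}. In case (2), $(u,U)$ is any nonsingular solution that has the given initial values and satisfies $(\mathrm B_\pm)$. Suppose that $\Gamma'$ is good and that $(u,U)$ is given on it by \eqref{eq:sol}. We show the same for $\Gamma'\pm e_s$, $s\in\cJ$.

By Lemma \ref{lem:back}, the points of $\Gamma'-e_s$ are regular and \eqref{eq:sol} holds there. For $\Gamma'+e_s$ put $g_i'=\Omega_{r(i)s}(n(i)+m)$. We claim that
\begin{equation}\label{eq:gp}
(\pz_i+p_s)\Lambda_i(-p_s)=g'_i\,\Lambda_{i+1}(-p_s)\ne0\qquad\text{for all }i .
\end{equation}
In case (1) this follows from Proposition \ref{prop:lin} at $\zeta=-p_s$ and Lemma \ref{lem:ker}(c). In case (2), \eqref{eq:R1} gives
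\[
g'_{i-1}=\Omega_i-\frac{\pz_i^2-p_s^2}{g_i'} .
\]
For large $i$, the numbers $(\pz_i+p_s)\Lambda_i(-p_s)/\Lambda_{i+1}(-p_s)$ satisfy the same recursion. By $(\mathrm B_+)$ and \eqref{eq:ratio}, both sequences approach $\pz_i+p_s$, and there the recursion is a contraction. So they agree for large $i$. Since $g_i'\ne0$, downward induction with \eqref{eq:stair} gives \eqref{eq:gp}. The points of $\Gamma'+e_s$ are therefore regular. As in Lemma \ref{lem:back}, equations \eqref{eq:Om} and \eqref{eq:edge} show that \eqref{eq:sol} holds there.

By \eqref{eq:g}, \eqref{eq:gp} and \eqref{eq:ratio}, both $g_i-\pz_i-p_s$ and $g_i'-\pz_i-p_s$ tend to zero at $+\infty$. This is $(\mathrm B_+)$ on the two strips. By Lemma \ref{lem:ric}, the coefficients $\Omega_i$ on $\Gamma'-e_s$ and on $\Gamma'+e_s$ are respectively
\[
g_{i-1}+\frac{\pz_i^2-p_s^2}{g_i}\qquad\text{and}\qquad g'_i+\frac{\pz_{i-1}^2-p_s^2}{g'_{i-1}} .
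\]
So both new potentials tend to zero. Finally, \eqref{eq:lin} gives
\begin{align*}
(p_s+z)\Lambda_{n(i)+m-e_s}(-z)&=g_i\Lambda_i(-z)-(\pz_i-z)\Lambda_{i+1}(-z),\\
(p_s-z)\Lambda_{n(i+1)+m+e_s}(-z)&=g_i'\Lambda_{i+1}(-z)-(\pz_i+z)\Lambda_i(-z).
\end{align*}
These give the bound $e^{o(i)}$ on $\partial\Delta$, and the maximum principle extends it to $\Delta$. So $\Gamma'\pm e_s$ are good.

By induction every translate $\Gamma+m$, $m\in\Z^\cJ$, is good. In case (1) this proves $(\mathrm B_+)$. In case (2), Lemma \ref{lem:back} with $s\in\cI$ then gives regularity and \eqref{eq:sol} on all of $\Z^N$.
\end{proof}

\section{Examples}\label{sec:ex}

Every potential comes from some initial datum. To see this, choose $\mathbf G_0$ with determinant $\delta^2/(4P_{r(0)})$ and apply the recursion in the proof of Theorem \ref{th:bij}. Each condition $U_i\ne0$ excludes only a hyperplane of choices. It is therefore enough to give potentials.

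\subsection{The Classical Case}

The integral equation for $\Lambda$ in \cite{B} is \eqref{eq:int} with $\mu$ replaced by
\[
\mu^{\mathrm{cl}}(f)=\sum_k\mathsf c_kf(\zeta_k)+\frac1{2\pi\ii}\int_{-\ii\infty}^{\ii\infty}R(\sigma)f(\sigma)\,d\sigma .
\]
Here $R$ is the reflection coefficient, the $\zeta_k$ are the eigenvalues, and the $\mathsf c_k$ are their normalisation constants.

Whenever that equation holds for an admissible datum satisfying \eqref{eq:moment}, $\mu^{\mathrm{cl}}$ restricts to our $\mu$. Indeed, the Jost solutions agree by Remark \ref{rem:jost}. Under \eqref{eq:moment} they tend to $1$ uniformly in the half-plane as $i\to-\infty$ \cite[Appendix]{B}. For $i\ll0$ the functions $\Lambda_ik_\zeta$ therefore span a dense subspace of $H$, so the two functionals agree on $\rho_iH$. Step 2 of Proposition \ref{prop:fwd} does the rest.

If moreover $|R|<1$ almost everywhere, $\mathsf c_k>0$ and $0<\zeta_k<\min_rp_r$, then $\re(K_nh,h)>-\|h\|^2$ for $h\ne0$. In that case every point is regular.

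\subsection{Real Data with Non-Real Eigenvalues}

Take a straight line with $p=1$. Let $\upsilon_0=\upsilon_1=v\neq-2$, and let $\upsilon_i=0$ otherwise. This potential satisfies (A1) and (A2), and
\[
\lim_{i\to+\infty}\Lambda_i(\zeta)=\frac{2\zeta^2+2(1+v)\zeta+v^2+2v}{2\zeta(1+\zeta)} .
\]
Butler and Joshi \cite{bj} observed that $v=-1-\sqrt2$ gives a double eigenvalue. For $v=-3$ the eigenvalues are $1\pm\ii/\sqrt2$. So the reality of the eigenvalues asserted in \cite{B} needs a further hypothesis, such as the sign condition of \cite{bj}. Our theorems apply to both values of $v$.

\subsection{Sharpness of the Decay Rate}

On any staircase let $\xi_{i+1}=\xi_i+1/\pz_i$, with $\xi_0$ real and chosen so that no $\xi_i$ vanishes. Substitution shows that
\[
\upsilon_i=\frac1{\xi_{i-1}}-\frac1{\xi_{i+1}},\qquad\Lambda_i(\zeta)=1-\frac1{\zeta\,\xi_i}
\]
satisfy \eqref{eq:stair}. This potential is that of the simplest rational solution of the lattice potential KdV equation (see \cite{zz}). It is $O(i^{-2})$, and the expression in \eqref{eq:decay} is bounded. Condition (A2) holds because $\Lambda_{i+1}(\pz_i)=\xi_i/\xi_{i+1}$.

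However, the Jost solution has a pole at $\zeta=0$, so it is not in $1+H$ and cannot solve \eqref{eq:int}. Thus Theorem \ref{th:bij} fails if the limit zero in \eqref{eq:decay} is weakened to boundedness.

The obstruction is not special to our choice of space. For every $\zeta\ne0$ we have $\Lambda_i(\zeta)\to1$ at both ends. So the reflection coefficient vanishes and there are no eigenvalues, exactly as for $\upsilon=0$. The classical scattering data therefore do not determine potentials that are $O(i^{-2})$. A similar ambiguity is known for the Schr\"odinger equation \cite{adm}.

\section{Conclusion}

A single decay condition at one end of the staircase, together with the nondegeneracy condition (A2), suffices for a bijective IST for Q3$_\delta$ with complex data. On the scale of powers this decay condition is optimal for the classical scattering data. We have kept the lattice parameters positive, so that the plane-wave factors are unimodular on the imaginary axis. Complex lattice parameters, which \cite{b12} treats under exponential decay, are not covered, and neither are purely imaginary $a$ and $b$.

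\section{Appendix}

\subsection{Proof of Lemma \ref{lem:est}}

(a) On a straight line this is a known type of bound for Hankel matrices (see \cite{bon}). The following argument applies to any staircase. Let $\eta$ be the supremum in the statement, and put $w_j=E_{i-j}/\rho_i$ for $j\ge1$. These functions are real on the real axis, so they are an orthonormal basis of $H$ for the form $\langle\cdot,\cdot\rangle$ as well. They are bounded by $\kappa=(2/\min_rp_r)^{1/2}$. Those with $j\ge L$ span $(\rho_{i+1-L}/\rho_i)H$.

The matrix $K_{jl}=\mu(\rho_iw_jw_l)$ is symmetric. Its $j$th row consists of the coefficients of the functional $g\mapsto\mu(\rho_iw_jg)$. Hence
\[
\sum_{l\ge L}|K_{jl}|^2\le\kappa^2\varepsilon_{i+1-L}^2\le\frac{\kappa^2\eta^2}L .
\]
Split the indices into blocks $[2^\nu,2^{\nu+1})$. For $\nu\le\nu'$, the block $(\nu,\nu')$ has Hilbert--Schmidt norm at most $\kappa\eta\,2^{-(\nu'-\nu)/2}$. By symmetry the same bound holds for the transposed block. Summing over the block diagonals, the matrix has norm at most
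\[
\kappa\eta\sum_{\nu\in\Z}2^{-|\nu|/2}\le6\kappa\eta .
\]
The operator that it defines agrees with $K_i$ on each $w_j$. It agrees with $K_i$ on all of $H$ because $h\mapsto\mu(\rho_ihk_\zeta)$ is continuous for each $\zeta$.

(b) Let $n(i)$ be the given staircase and $n'(i)$ another. Let $n_0$ be the componentwise maximum of $n(0)$ and $n'(0)$. For $j,l\ge0$ put
\[
\Theta=\rho_{n(-j)}/\rho_{n_0},\qquad\Theta'=\rho_{n'(-l)}/\rho_{n_0}.
\]
These are products of $j+O(1)$ and of at least $l$ factors $\theta_{p_r}$, respectively. Take a circle $\gamma$ in the open half-plane that surrounds all the $p_r$. On it, $0<\vartheta_1\le|\theta_{p_r}|\le\vartheta_2<1$ for all $r$. For $\sigma$ outside $\gamma$, the sum of the principal parts of $\Theta'/\Theta$ at the $p_r$ is
\[
\Pi(\sigma)=\frac1{2\pi\ii}\oint_\gamma\frac{\Theta'(w)}{\Theta(w)}\,\frac{dw}{\sigma-w}.
\]
Choose an integer $L\geq1$ with $\vartheta_2^L\le\vartheta_1/2$, and let $j=\lfloor l/L\rfloor$. Then $|\Pi|\le C2^{-j}$ on the imaginary axis.

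The functions $g=\Theta'/\Theta-\Pi$ and $\Theta\Pi$ are analytic in the half-plane. They are bounded there by $1+C$ and $C2^{-j}$ respectively. Since $\Theta'=\Theta g+\Theta\Pi$,
\[
\varepsilon(n'(-l))\le(1+C)\,\varepsilon(n(-j))+C2^{-j}\varepsilon(n_0).
\]
Hence $l\,\varepsilon(n'(-l))^2\to0$ as $l\to\infty$. \qed

\subsection{Proof of Lemma \ref{lem:PP}}

Write $Y_{i+1}/Y_i=1+d_i/(\pz_i+z)$ and $\Upsilon_i/\Upsilon_{i+1}=1+d'_i/(\pz_i+z)$. Equation \eqref{eq:stair} at $\zeta=\pm z$ becomes
\[
d_i=\upsilon_i+\frac{(\pz_{i-1}-z)\,d_{i-1}}{\pz_{i-1}+z+d_{i-1}},\qquad
d'_{i-1}=\upsilon_i+\frac{(\pz_i-z)\,d'_i}{\pz_i+z+d'_i}.
\]
On a compact neighbourhood of $\Delta$, the ratio $|\pz_i-z|/|\pz_i+z|$ is bounded by a constant less than $1$. Choose $i_1$ so large that $\sup_{i\ge i_1}|\upsilon_i|$ is small, and put $d_{i_1}=0$. Consider sequences, indexed by $i\ge i_1$, of functions that are bounded and analytic on the interior of this neighbourhood and tend uniformly to zero. Each of the two equations defines a contraction on a small ball in this Banach space. The fixed points give $Y$ and $\Upsilon$. \qed

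\end{document}
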